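\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Principal kinematic formulas for definable germs]{A short proof of the principal kinematic formulas for definable germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dutertre's two principal kinematic formulas for germs of closed definable sets in $\R^n$. An elementary identity in two variables turns the Euler characteristic of an infinitesimal intersection into an Euler integral over the link of one germ, and the spherical kinematic formula applies to this integral directly. No tangent cone is used, and the germs are not put in general position.
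\end{abstract}

\maketitle

\section{Introduction}

A kinematic formula computes the mean value of an invariant of the intersection of a fixed set with a moving one. The classical theory deals with convex bodies and manifolds (see \cite{KlainRota}). It was extended to subanalytic sets by Fu \cite{Fu94}, and to sets definable in an o-minimal structure by Bernig, Br\"ocker and Kuppe \cite{BB,BK}. For germs, the first formulas were linear, in the sense that the moving set was an affine space. They are due to:
\begin{itemize}
\item[-] Comte \cite{Comte}, for the density;
\item[-] Comte and Merle \cite{CM}, for the local Lipschitz-Killing invariants;
\item[-] Dutertre \cite{D15}, for the densities of the Lipschitz-Killing measures.
\end{itemize}
In \cite{D20}, Dutertre obtained two formulas in which both sets are arbitrary closed definable germs. Our purpose is to prove them in a simpler way.

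We fix an o-minimal structure on the real field and use the following notation:
\begin{itemize}
\item $\B_r$ and $\Sp_r$ are the closed ball and the sphere of radius $r$ about $0\in\R^n$, $\B_r(x)=x+\B_r$, and $\Sp^{n-1}=\Sp_1$;
\item $b_k$ and $s_k$ are the volumes of the $k$-dimensional unit ball and unit sphere;
\item $\R^i\subset\R^n$ is spanned by the first $i$ basis vectors, and $u^*(x)=\langle u,x\rangle$;
\item $d\gamma$ is the invariant \emph{probability} measure on $SO(n)$, and $du$, $dv$ denote the one on $\Sp^{n-1}$ (this absorbs the factor $1/s_{n-1}^2$ of \cite{D20});
\item limits at $0$ are taken through positive values.
\end{itemize}

Let $(X,0)$ and $(Y,0)$ be germs of closed definable subsets of $\R^n$ containing $0$. We write $\Lambda_k(X,-)$ for the Lipschitz-Killing measures of $X$ and $\sigma_k(X,0)$ for its polar invariants, and we put
\begin{align*}
\Lambda_k^{\rm lim}(X,0)&=\lim_{\epsilon\to0}\frac{\Lambda_k(X,X\cap\B_\epsilon)}{b_k\epsilon^k},\\
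\sigma(X,Y,0)&=\iint\lim_{\epsilon\to0}\lim_{\delta\to0}
\chi\big(X\cap(\gamma Y+\delta v)\cap\B_\epsilon\big)\,d\gamma\,dv,\\
\Lambda_0^{\rm lim}(X,Y,0)&=\iint\lim_{\epsilon\to0}\lim_{\delta\to0}
\Lambda_0\big(X\cap(\gamma Y+\delta v),X\cap(\gamma Y+\delta v)\cap\B_\epsilon\big)\,d\gamma\,dv.
\end{align*}
Dutertre's formulas (Theorems \ref{first} and \ref{second} below) are
\begin{align*}
\sigma(X,Y,0)&=\sum_{i=0}^n\Lambda_i^{\rm lim}(X,0)\cdot\sigma_{n-i}(Y,0),\\
\Lambda_0^{\rm lim}(X,Y,0)&=\sum_{i=0}^n\Lambda_i^{\rm lim}(X,0)\cdot\Lambda_{n-i}^{\rm lim}(Y,0).
\end{align*}
We assume $n\ge2$ throughout. This is implicit in \cite{D20}: the group $SO(1)$ is trivial, and for $X=Y=[0,+\infty)\subset\R$ the two sides of the first formula are $1$ and $3/4$.

The proof in \cite{D20} starts from the spherical kinematic formula. It passes successively to subsets of the ball, to two cones, to a cone and a germ, and to two germs. This requires several generic transversality statements and, in the last step, Thom stratifications of the deformations of $X$ and $Y$ to their tangent cones.

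We start from the same formula and reach the general case in one step. Consider
$$f(r,t)=\chi\big(\gamma X\cap(Y+tv)\cap\Sp_r\big).$$
Apart from the contribution of the origin, the Euler characteristic to be averaged is an Euler integral of $f$ in the variable $r$. In the limit, one may integrate in $t$ instead (Lemma \ref{swap}). The result is the Euler integral, over the link $\gamma X\cap\Sp_r$, of a function \emph{that does not depend on $\gamma$ or $X$}. The spherical formula then replaces $X$ with a combination of linear spaces. By symmetry the same holds for $Y$, and for two linear spaces both formulas are evident.

Several ingredients come from earlier work. The idea of passing from a Milnor fibre to a link goes back to Milnor \cite{Milnor} and is central in \cite{D20}; Lemma \ref{swap} is a combinatorial substitute for it. Formula \eqref{sphere}, formula \eqref{polar} and Lemma \ref{symmetry} correspond to Proposition 5.1, Proposition 4.21 and Lemma 4.6 of \cite{D20}, and are proved again here. Lemma \ref{slab} takes the place of the Gauss-Bonnet formula for real Milnor fibres of \cite{D15}, whose proof also combines the exchange formula with Thom's condition. Finding the constants by testing on simple sets is the usual template method. No result of \cite{D20} is assumed. The only theorem we quote on the integral geometry of germs is the older identity \eqref{names}, which concerns a single germ and serves at the end to identify the coefficients.

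Section 2 collects the background. Section 3 contains the main step, a kinematic formula for a germ and a definable family. Section 4 gives two lemmas on infinitesimal intersections, and Section 5 concludes. Subsection \ref{exchangesection}, Corollary \ref{twoparameters} and Lemma \ref{slab} are needed only for the second formula.

\section{Euler integration and Lipschitz-Killing curvatures}

\subsection{Constructible functions}
We use cell decomposition, the monotonicity theorem, triangulation and Hardt's triviality theorem, all of which are in \cite{Dries}. The letter $\chi$ denotes the additive Euler characteristic of definable sets. It is the usual one on compact sets, and it vanishes on half-open intervals.

A \emph{constructible} function is a definable function $\psi$ with finitely many values, all of them integers. Its Euler integral is $\int\psi\,d\chi=\sum_k k\,\chi(\psi^{-1}(k))$. This integral is linear in $\psi$. Integrating out some of the variables gives a constructible function of the others, and Fubini's theorem holds (see \cite[Chapter 4]{Dries} and \cite{Schapira,Viro}).

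If $F(p,s)$ is constructible, then $\lim_{s\to0}F(p,s)$ exists for every $p$ and is constructible. Constructible functions are bounded and Borel. So \emph{their iterated limits exist and commute with integration against $d\gamma$, $du$ and $dv$}, by dominated convergence. We use this freely.

\subsection{Curvatures on the sphere}
Let $K\subset\Sp^{n-1}$ be compact and definable. For $1\le i\le n$, put $c_i(K)=\tilde\Lambda_{i-1}(K,K)/s_{i-1}$, where the $\tilde\Lambda_j$ are the spherical Lipschitz-Killing measures. With this normalization, $c_i(\R^j\cap\Sp^{n-1})$ is $1$ if $i=j$ and $0$ otherwise. The spherical Gauss-Bonnet and kinematic formulas (\cite[Theorems 1.2 and 4.4]{BB}, see also \cite{Fu90}) state that, for compact definable $K,L\subset\Sp^{n-1}$,
$$\chi(K)=2\sum_{k\text{ odd}}c_k(K),\qquad
\int c_k(\gamma K\cap L)\,d\gamma=\sum_{i+j=k+n}c_i(K)c_j(L).$$
Together they give
$$\int\chi(\gamma K\cap L)\,d\gamma=\sum_{i=1}^nc_i(K)e_i(L),\qquad
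e_i=2(c_{n-i+1}+c_{n-i+3}+\cdots).$$
Taking $K=\R^i\cap\Sp^{n-1}$ shows that $e_i(L)=\int\chi(\gamma\R^i\cap L)\,d\gamma$. By triangulation, any constructible function $\psi$ on $\Sp^{n-1}$ is a linear combination of indicator functions of compact definable sets. Hence
\begin{equation}\label{sphere}
\int\Big(\int_{\gamma K}\psi\,d\chi\Big)d\gamma
=\sum_{i=1}^nc_i(K)\int\Big(\int_{\gamma\R^i\cap\Sp^{n-1}}\psi\,d\chi\Big)d\gamma.
\end{equation}

For a germ $(X,0)$, let $X_r=r^{-1}(X\cap\Sp_r)$. Each $e_i(X_r)$ is the mean of a constructible function of $(\gamma,r)$, so it converges as $r\to0$. The triangular system above expresses the $c_i$ as linear combinations of the $e_i$. We may therefore define
\begin{equation}\label{coefficients}
c_i(X,0)=\lim_{r\to0}c_i(X_r)\quad(1\le i\le n),\qquad
c_0(X,0)=1-\sum_{i=1}^nc_i(X,0).
\end{equation}
For $0\le i,j\le n$, the number $c_i(\R^j,0)$ is $1$ if $i=j$ and $0$ otherwise.

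\subsection{Polar invariants}
Let $P$ be a generic linear space of dimension $k\ge1$, and $\pi$ the orthogonal projection onto $P$. Comte and Merle \cite{CM} attach to $X$ finitely many disjoint open definable germs $K_j\subset P$ with dense union, and integers $\chi_j$, such that
$$\chi\big(X\cap\pi^{-1}(y)\cap\B_\epsilon\big)=\chi_j
\quad\text{for } y\in K_j,\ 0<|y|\ll\epsilon\ll1.$$
The polar invariant $\sigma_k(X,0)$ is the mean over $P$ of $\sum_j\chi_j\Theta(K_j)$, where
$$\Theta(K_j)=\lim_{\delta\to0}b_k^{-1}\,{\rm vol}\{w\in P : |w|\le1,\ \delta w\in K_j\}.$$
One also sets $\sigma_0=1$ and $\sigma_{n+1}=0$.

The densities $\Theta(K_j)$ add up to $1$. By dominated convergence, $\Theta(K_j)$ is the proportion of directions $w$ in $P$ such that $\delta w\in K_j$ for all small $\delta$. Now $P^\perp+\delta v=\pi^{-1}(\delta\pi(v))$, and the direction of $\pi(v)$ is uniformly distributed when $v$ is. Thus the definition can be rewritten as
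\begin{equation}\label{polar}
\sigma_k(X,0)=\sigma(X,\R^{n-k},0).
\end{equation}
This holds for $k=0$ too, because $X\cap\B_\epsilon$ is contractible for small $\epsilon$. Finally, by \cite[Theorem 5.6]{D15} (see \cite[Theorem 2.9]{D19} for the statement in the definable setting),
\begin{equation}\label{names}
\Lambda_k^{\rm lim}(X,0)=\sigma_k(X,0)-\sigma_{k+1}(X,0),\qquad 0\le k\le n.
\end{equation}

\subsection{The exchange formula}\label{exchangesection}
Let $Z\subset\R^n$ be a compact definable set with a definable Whitney stratification. A point $x\in Z$ is critical for $u^*$ if $u$ is normal to its stratum at $x$. Its index is then
$$\ind(u^*,Z,x)=1-\lim_{r\to0}\lim_{s\to0}\chi\big(Z\cap\B_r(x)\cap\{u^*=u^*(x)-s\}\big),$$
and the other points have index $0$. Call $u\in\Sp^{n-1}$ \emph{good} for $Z$ if $u^*$ has finitely many critical points and, for all regular values $a<b$,
\begin{equation}\label{morse}
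\chi\big(Z\cap\{a<u^*\le b\}\big)=\sum_{a<u^*(x)\le b}\ind(u^*,Z,x).
\end{equation}
By stratified Morse theory, almost every $u$ is good \cite{GM,BK}. The measure $\Lambda_0$ is given on Borel sets $U\subset Z$ by the exchange formula \cite{BK}:
\begin{equation}\label{exchange}
\Lambda_0(Z,U)=\int\sum_{x\in U}\ind(u^*,Z,x)\,du.
\end{equation}
In particular it depends on $Z$ only locally, and it is invariant under Euclidean motions. It gives mass $1$ to an isolated point and vanishes on an affine space of positive dimension.

\section{A kinematic formula for definable families}

A curve that enters a quadrant from its corner crosses a nearby horizontal segment once, and a nearby vertical segment once. The next lemma says little more than this.

\begin{lemma}\label{swap}
For every constructible function $f$ on $(0,+\infty)^2$,
$$\lim_{\epsilon\to0}\lim_{\delta\to0}\int_{(0,\epsilon]}f(r,\delta)\,d\chi(r)
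=\lim_{\eta\to0}\lim_{r\to0}\lim_{\delta\to0}\int_{[\delta,\eta)}f(r,t)\,d\chi(t).$$
\end{lemma}

\begin{proof}
Both sides are linear in $f$ and depend only on its germ at $(0,0)$. By cell decomposition, on some strip $\{0<r<r_0\}$ the function $f$ is a linear combination of the constant $1$ and of indicator functions of sets $\{t=g(r)\}$ and $\{t\ge g(r)\}$, with $g$ positive, continuous and definable. If $\lim_{r\to0}g(r)\ne0$, these two sets avoid a neighborhood of $(0,0)$. So we may assume that $g$ tends to $0$, and then it is strictly increasing near $0$. The sets whose Euler characteristics appear on the two sides are as follows:
$$\begin{array}{c|c|c|c}
f & \text{left, }\delta\ll\epsilon & \text{right, }\delta\ll r\ll\eta & \chi\\ \hline
1 & (0,\epsilon] & [\delta,\eta) & 0\\
\mathbf 1_{\{t=g(r)\}} & \{g^{-1}(\delta)\} & \{g(r)\} & 1\\
\mathbf 1_{\{t\ge g(r)\}} & (0,g^{-1}(\delta)] & [g(r),\eta) & 0
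\end{array}$$
The two sides agree in each case.
\end{proof}

\begin{proposition}\label{family}
Let $(A_t)_{t>0}$ be a definable family of subsets of $\R^n$, not necessarily closed. For every germ $(X,0)$ of a closed definable set, put
$$\Phi(X)=\int\lim_{\epsilon\to0}\lim_{\delta\to0}\chi(\gamma X\cap A_\delta\cap\B_\epsilon)\,d\gamma.$$
Then
$$\Phi(X)=\sum_{i=0}^nc_i(X,0)\,\Phi(\R^i).$$
\end{proposition}

\begin{proof}
Fix $\gamma$ and consider the constructible functions
$$f(r,t)=\chi(\gamma X\cap A_t\cap\Sp_r),\qquad
\psi_{\delta,\eta}(x)=\chi\big(\{t\in[\delta,\eta) : x\in A_t\}\big).$$
Fubini's theorem for $\chi$ gives
\begin{align*}
\int_{(0,\epsilon]}f(r,\delta)\,d\chi(r)&=\chi(\gamma X\cap A_\delta\cap\B_\epsilon)-\chi(\{0\}\cap A_\delta),\\
\int_{[\delta,\eta)}f(r,t)\,d\chi(t)&=\int_{\gamma X\cap\Sp_r}\psi_{\delta,\eta}\,d\chi.
\end{align*}
We apply Lemma \ref{swap} and integrate over $\gamma$. Since $\R^0=\{0\}$, we obtain
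\begin{equation}\label{link}
\Phi(X)-\Phi(\R^0)=\lim_{\eta\to0}\lim_{r\to0}\lim_{\delta\to0}
\int\Big(\int_{\gamma X\cap\Sp_r}\psi_{\delta,\eta}\,d\chi\Big)d\gamma.
\end{equation}
The function $\psi_{\delta,\eta}$ involves neither $\gamma$ nor $X$. So \eqref{sphere}, rescaled to $\Sp_r$, shows that
$$\int\Big(\int_{\gamma X\cap\Sp_r}\psi_{\delta,\eta}\,d\chi\Big)d\gamma
=\sum_{i=1}^nc_i(X_r)\int\Big(\int_{\gamma\R^i\cap\Sp_r}\psi_{\delta,\eta}\,d\chi\Big)d\gamma.$$
Take the three limits, and use \eqref{link} for $X$ and for each $\R^i$. This yields
$$\Phi(X)-\Phi(\R^0)=\sum_{i=1}^nc_i(X,0)\big(\Phi(\R^i)-\Phi(\R^0)\big),$$
which is the assertion, by the definition \eqref{coefficients} of $c_0(X,0)$.
\end{proof}

\begin{corollary}\label{twoparameters}
The same conclusion holds for a definable family $(A_{\eta,\delta})_{\eta,\delta>0}$ and
$$\Phi(X)=\int\lim_{\epsilon\to0}\lim_{\eta\to0}\lim_{\delta\to0}\chi(\gamma X\cap A_{\eta,\delta}\cap\B_\epsilon)\,d\gamma.$$
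\end{corollary}

\begin{proof}
Let $F(p,\eta,\delta)=\chi(\gamma X'\cap A_{\eta,\delta}\cap\B_\epsilon)$, where the parameter $p$ consists of $\gamma$, $\epsilon$ and the choice of $X'$ in the finite list $X,\R^0,\ldots,\R^n$. It suffices to find a positive definable function $\theta$ such that
$$\lim_{\eta\to0}\lim_{\delta\to0}F(p,\eta,\delta)=\lim_{\eta\to0}F(p,\eta,\theta(\eta))\quad\text{for every }p,$$
because Proposition \ref{family} then applies to the family $A_{t,\theta(t)}$.

This is an instance of the uniform bounds on growth of \cite{DM}, and we recall the argument. Cell decomposition splits the set of parameters into finitely many cells. Over each of them, $F$ is constant on a set $\{0<\eta<h(p),\ 0<\delta<g(p,\eta)\}$, with $h$ and $g$ positive, continuous and definable. Identify the cell with some $\R^d$ by a definable homeomorphism. For small $\eta$, the number
$$\tfrac12\min\{g(p,\eta) : |p|\le1/\eta,\ h(p)\ge2\eta\}$$
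is positive, by compactness. Let $\theta(\eta)$ be the least of these numbers over all the cells. For each fixed $p$ we have $\theta(\eta)<g(p,\eta)$ once $\eta$ is small, as required.
\end{proof}

\section{Some properties of infinitesimal intersections}

In this section $X$ and $Y$ are compact definable sets containing $0$, and $v\in\Sp^{n-1}$ is arbitrary. We set $Z_t=X\cap(Y+tv)$ and $W=\{(x,t)\in\R^n\times\R : x\in Z_t\}$. The set $W$ is compact and definable. We study
\begin{align*}
m(X,Y,v)&=\lim_{\epsilon\to0}\lim_{\delta\to0}\chi(Z_\delta\cap\B_\epsilon),\\
\lambda(X,Y,v)&=\lim_{\epsilon\to0}\lim_{\delta\to0}\Lambda_0(Z_\delta,Z_\delta\cap\B_\epsilon),
\end{align*}
which depend only on the germs of $X$ and $Y$ at $0$. Translation by $\delta v$ maps $Y\cap(X-\delta v)$ onto $Z_\delta$. So replacing $(X,Y,v)$ with $(Y,X,-v)$ has the same effect as replacing $\B_\epsilon$ with $\B_\epsilon(\delta v)$.

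\begin{lemma}\label{symmetry}
We have $m(X,Y,v)=m(Y,X,-v)$.
\end{lemma}

\begin{proof}
By Hardt's theorem, the maps $(x,t)\mapsto(|x|,t)$ and $(x,t)\mapsto(|x-tv|,t)$ on $W$ are trivial over a region $\{0<r<r_0,\ 0<t<g(r)\}$, with $g$ positive and continuous. Take $4\epsilon<r_0$, and take $\delta$ smaller than both $\epsilon$ and $\min_{[\epsilon,4\epsilon]}g$. We then have inclusions of compact sets
$$Z_\delta\cap\B_\epsilon\ \subset\ Z_\delta\cap\B_{2\epsilon}(\delta v)\ \subset\ Z_\delta\cap\B_{3\epsilon}\ \subset\ Z_\delta\cap\B_{4\epsilon}(\delta v).$$
By triviality, the first set is a deformation retract of the third, and the second of the fourth. The middle inclusion is therefore surjective and injective in homology, so the two middle sets have the same Euler characteristic.
\end{proof}

The next lemma expresses $\lambda$ by Euler characteristics, so that Section 3 applies to it.

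\begin{lemma}\label{slab}
The limit $\lambda(X,Y,v)$ exists, and
$$\lambda(X,Y,v)=\lambda(Y,X,-v)=\int\lim_{\eta\to0}\lim_{\delta\to0}\chi\big(Z_\delta\cap\{-\eta<u^*\le\eta\}\big)\,du.$$
\end{lemma}

\begin{proof}
By \cite{Loi97,Loi98}, $W$ has a definable Whitney stratification, compatible with $\{t=0\}$, that satisfies Thom's condition for the function $t$. It induces Whitney stratifications of $Z_0$ and of $Z_t$ for small $t>0$, since such $t$ are regular values. Thom's condition says that, when points of $Z_t$ tend to $x\in Z_0$ as $t\to0$, any limit of the tangent spaces to their strata in $Z_t$ contains the tangent space to the stratum of $x$. Let $C(u,t)$ be the critical set of $u^*$ on $Z_t$. As $W$ is compact, it follows that
\begin{equation}\label{near}
\text{every neighborhood of $C(u,0)$ contains $C(u,t)$ for all small $t>0$.}
\end{equation}

Almost every $u$ has the following two properties.
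\begin{itemize}
\item[(a)] \emph{It is good for $Z_0$, and for $Z_t$ for all small $t>0$.} Indeed, the set of pairs $(u,t)$ such that $u$ is not good for $Z_t$ is definable, and its slice at each $t$ has measure zero. So its slice at almost every $u$ is a definable subset of $\R$ of measure zero, hence finite.
\item[(b)] \emph{The function $u^*$ does not vanish on $C(u,0)\setminus\{0\}$.} Indeed, let $S$ be a stratum of $Z_0$. At a zero of the function $\langle u,x\rangle$ on $(S\setminus\{0\})\times\Sp^{n-1}$, its derivative with respect to $u$ in the direction $x$ is $|x|^2\ne0$. By parametric transversality, $0$ is a regular value of $u^*$ on $S\setminus\{0\}$ for almost every $u$.
\end{itemize}

Fix such a $u$. Take $\eta>0$ so small that $|u^*|>3\eta$ on the finite set $C(u,0)\setminus\{0\}$. By \eqref{near}, if $\delta<\eta/2$ is small enough, each $x\in C(u,\delta)$ satisfies either $|x|<\eta/2$ or $|u^*(x)|>2\eta$. In the first case $x$ lies in all three sets $\B_\eta$, $\B_\eta(\delta v)$ and $\{-\eta<u^*\le\eta\}$. In the second case it lies in none of them. Moreover $\pm\eta$ are regular values, so \eqref{morse} gives
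$$\sum_{x\in\B_\eta}\ind(u^*,Z_\delta,x)=\sum_{x\in\B_\eta(\delta v)}\ind(u^*,Z_\delta,x)
=\chi\big(Z_\delta\cap\{-\eta<u^*\le\eta\}\big).$$
The three terms are constructible functions of $(u,\eta,\delta)$, if we give the sums the value $0$ when $u$ is not good for $Z_\delta$. We have shown that their iterated limits agree for almost every $u$. Integrating over $u$ and using \eqref{exchange} proves the lemma.
\end{proof}

In particular, $\lambda(X,\gamma Y,v)$ is a bounded Borel function of $(\gamma,v)$, and $\Lambda_0^{\rm lim}(X,Y,0)$ is well defined.

\section{The two principal kinematic formulas}

\begin{theorem}\label{first}
For any two germs $(X,0)$ and $(Y,0)$ of closed definable sets in $\R^n$,
$$\sigma(X,Y,0)=\sum_{i=0}^n\Lambda_i^{\rm lim}(X,0)\cdot\sigma_{n-i}(Y,0).$$
\end{theorem}

\begin{proof}
Choose compact representatives. Since $m(X,\gamma Y,v)=m(\gamma^{-1}X,Y,\gamma^{-1}v)$, the invariance of the measures gives
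\begin{equation}\label{rotate}
\sigma(X,Y,0)=\iint m(\gamma X,Y,v)\,d\gamma\,dv.
\end{equation}
By Lemma \ref{symmetry} the integrand equals $m(Y,\gamma X,-v)$, so $\sigma(X,Y,0)=\sigma(Y,X,0)$.

Apply Proposition \ref{family} to $A_t=Y+tv$ and integrate over $v$. In view of \eqref{rotate}, we get $\sigma(X,Y,0)=\sum_ic_i(X,0)\,\sigma(\R^i,Y,0)$. By symmetry we can expand in $Y$ as well:
\begin{equation}\label{bilinear}
\sigma(X,Y,0)=\sum_{i,j=0}^nc_i(X,0)\,c_j(Y,0)\,\sigma(\R^i,\R^j,0).
\end{equation}
Now $\R^i\cap(\gamma\R^j+\delta v)=\delta E$, where $E=\R^i\cap(\gamma\R^j+v)$. For almost every $(\gamma,v)$, the set $E$ is empty if $i+j<n$, and is an affine space of dimension $i+j-n$ otherwise. So $\sigma(\R^i,\R^j,0)$ is $0$ in the first case and $1$ in the second, and
\begin{equation}\label{final}
\sigma(X,Y,0)=\sum_{i=0}^nc_i(X,0)\sum_{j\ge n-i}c_j(Y,0).
\end{equation}
Taking $Y=\R^{n-k}$ and using \eqref{polar}, we find that $\sigma_k(X,0)=\sum_{i\ge k}c_i(X,0)$ for every germ $X$. Hence the inner sum in \eqref{final} is $\sigma_{n-i}(Y,0)$, and $c_i(X,0)=\Lambda_i^{\rm lim}(X,0)$ by \eqref{names}.
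\end{proof}

\begin{theorem}\label{second}
For any two germs $(X,0)$ and $(Y,0)$ of closed definable sets in $\R^n$,
$$\Lambda_0^{\rm lim}(X,Y,0)=\sum_{i=0}^n\Lambda_i^{\rm lim}(X,0)\cdot\Lambda_{n-i}^{\rm lim}(Y,0).$$
\end{theorem}

\begin{proof}
As in \eqref{rotate}, we have $\Lambda_0^{\rm lim}(X,Y,0)=\iint\lambda(\gamma X,Y,v)\,d\gamma\,dv$. By Lemma \ref{slab}, this is symmetric in $X$ and $Y$. Fix a compact representative of $Y$ and put
$$A^{u,v}_{\eta,\delta}=(Y+\delta v)\cap\{-\eta<u^*\le\eta\}.$$
Apply Lemma \ref{slab} to the representatives $\gamma X\cap\B_\epsilon$ and $Y$, and let $\epsilon\to0$. This gives
$$\lambda(\gamma X,Y,v)=\int\lim_{\epsilon\to0}\lim_{\eta\to0}\lim_{\delta\to0}
\chi\big(\gamma X\cap A^{u,v}_{\eta,\delta}\cap\B_\epsilon\big)\,du.$$
Corollary \ref{twoparameters}, integrated over $(u,v)$, now yields
$$\Lambda_0^{\rm lim}(X,Y,0)=\sum_{i=0}^nc_i(X,0)\,\Lambda_0^{\rm lim}(\R^i,Y,0).$$
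By symmetry, \eqref{bilinear} therefore holds with $\Lambda_0^{\rm lim}$ in place of $\sigma$. The measure $\Lambda_0(\delta E,-)$ is a unit mass when $E$ is a point, and vanishes otherwise. So $\Lambda_0^{\rm lim}(\R^i,\R^j,0)$ is $1$ if $i+j=n$ and $0$ otherwise. Since $c_i(\cdot,0)=\Lambda_i^{\rm lim}(\cdot,0)$ by the previous proof, the formula follows.
\end{proof}

\end{document}
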